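# Exact Calibration of Skyrmion Dynamics in Arbitrary 2D Pinning Landscapes from Motion-Blurred Images

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictive quasiparticle models of skyrmions need four inputs: the pinning landscape, the pair interaction, the damping and the Hall angle. The leading two-dimensional calibration neglects the Hall angle, assigns a flat potential to unsampled regions, and fits this level and the damping by matching simulations to linked trajectories. In this article, we prove that all four inputs are uniquely determined by the statistics of three consecutive frames of an ideal integrating camera, and we give explicit formulas for them. The formulas are exact for any smooth confining landscape, any number of skyrmions above one, any Hall angle and any frame time. They require no simulation, trajectory linking or fill level. We first use a reweighting identity to convert a recording of many interacting skyrmions into the statistics of one or two. An algebraic relation between blurred frames then yields the equation of motion. We also show, for a solvable hopping model, that matching dwell times to a histogram of skyrmion centers returns a damping set by the exposure time instead of the material. Our results are analytical and remove systematic errors that longer measurements cannot reduce.

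## Introduction

Magnetic skyrmions in thin films behave as quasiparticles that diffuse thermally [1] and can serve as tokens in Brownian computing [2]. Their motion is dominated by pinning [3]. The Thiele equation [4] reaches the length and time scales of such experiments, but it is predictive only once its parameters are known for the sample at hand.

Pair potentials have been obtained by iterative Boltzmann inversion [5], and the damping has been determined in a ring geometry [6]. Fröhlich et al. [7] extended the calibration to two dimensions. They invert a histogram of skyrmion centers and fit the damping to dwell times. They then give the 86 % of bins without counts a common energy, fitted to the diffusion coefficient. The resulting model reproduces the measured density dependence of diffusion. However, it treats every frame as an instantaneous snapshot, sets the Hall angle to zero and identifies a finite-density potential of mean force with the pinning potential. It also relies on trajectory linking, which changes the diffusion coefficient by −35 % to +30 % in their tests.

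General inference methods remove these approximations only in part. Bogdan and Savin [8] correct landscapes for motion blur, but beyond harmonic traps they require the motion during an exposure to be small on the scale of the landscape. Wei and Lu [9] infer external and pair potentials without linking, using sharp snapshots of gradient dynamics, with a bias of first or second order in the frame interval. Nickl [10] proves identifiability at a fixed frame interval for a single reversible diffusion observed without blur. Time-integrated data have been treated for one-dimensional diffusions [11] and for linear models [12]. To our knowledge, no exact inversion exists that covers arbitrary blur, interactions and a gyrotropic force together.

In this article, we derive such an inversion. Like differential dynamic microscopy [13], it works with images instead of particle positions. It builds on the observation that a time-averaged skyrmion image records where the skyrmions have spent their time [14]. We first show how a calibration based on centers can fail. We then remove the interactions exactly, reconstruct both potentials, and obtain the damping and Hall angle. All proofs are given in the Methods section.

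## Results

### Coarse-grained description of skyrmions and camera

We consider $N$ rigid skyrmions in the plane and measure energies in units of $k_BT$:

$$H_N=\sum_i U(x_i)+\sum_{i<j}V(x_i-x_j).$$

The landscape $U$ includes the confinement by the device. It is smooth, has bounded second derivatives and grows at least linearly at infinity. The pair potential $V$ is smooth and even, and it vanishes beyond a known distance $R>0$. Solving the stochastic Thiele equation of Ref. [7] for the velocity gives

$$dx_i=-D\,(\nabla_iH_N-G\,\hat z\times\nabla_iH_N)\,dt+\sqrt{2D}\,dW_i,\qquad D=\frac{k_BT}{\gamma(1+G^2)}. \tag{1}$$

Here $\gamma$ is the damping, $G=\tan\theta$ encodes the Hall angle, and the $W_i$ are independent Brownian motions. The system is in its stationary state $e^{-H_N}/Z_N$, and $\langle\cdot\rangle_N$ denotes the average over its paths.

The camera sees the whole device and integrates for a time $\tau$ per frame, without dead time. Frame $j$ is the convolution

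$$I_j=K*\nu_j,\qquad \nu_j(x)=\frac1\tau\int_{j\tau}^{(j+1)\tau}\sum_i\delta\big(x-x_i(t)\big)\,dt, \tag{2}$$

where $K$ is the known, nonzero, integrable image of a skyrmion at rest. The frame determines the occupation measure $\nu_j$ uniquely (see Methods). It therefore determines the exposure average $\bar f_j=\int f\,d\nu_j$ of any function $f$.

**Main result.** *For every $N\ge2$, $\tau>0$, $\gamma>0$ and real $G$, the joint distribution of three consecutive frames determines $V$, $\gamma$, $G$ and, up to a constant, $U$. They are given explicitly by Eqs. (4)–(6) and (10) below.*

Uniqueness persists if the frames contain independent additive Gaussian noise of known covariance.

### Limits of timescale matching based on skyrmion centers

The calibration in Ref. [7] gives $D\tau=1.34\ \mu\text{m}^2$ for $\tau=62.5$ ms. The free displacement per frame, $\sqrt{2D\tau}=1.6\ \mu$m, thus far exceeds the reported pinning site widths of 0.2–0.4 µm. If the exposure fills the frame, blur cannot be treated as a small correction.

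Its effect can be calculated for two narrow, equally deep sites a distance $d$ apart. Let a skyrmion hop between them at rate $k$ in each direction, with negligible transit time. A frame that contains a hop places the image center between the sites. Boltzmann inversion interprets these frames as the thermal population of a barrier. Suppose the diffusion constant $D_{\rm app}$ in this apparent landscape is adjusted so that the mean passage time equals $1/k$. We find

$$\frac{d^2}{2\tau}\le D_{\rm app}\le e^{k\tau}\,\frac{d^2}{2\tau}. \tag{3}$$

For dwell times above four frames, as selected in Ref. [7], the two bounds differ by less than 29 %. The fitted damping is then close to $2k_BT\tau/d^2$, whatever its true value.

In this model, a site spacing of 1.4–1.7 µm would by itself produce the reported value of $D\tau$. The model omits localization noise and the details of segmentation, so it does not show that the reported damping is wrong. It does show that matched dwell times cannot certify a damping. We therefore use the full images.

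### Extracting the statistics of isolated skyrmions at finite density

At the calibration density of Ref. [7], a disc with the interaction cutoff as its radius contains 1.2 skyrmions on average. Keeping only isolated skyrmions removes their interactions but introduces a bias, because a skyrmion that travels far is less likely to remain isolated. This bias can be canceled exactly.

Consider a window of one or more frames, and fix a closed reference disc $\Omega$. For a set $\mathcal I$ of $n$ skyrmions, let $\Gamma_{\mathcal I}$ be the set of points they visit during the window. We define two quantities:

- The indicator $\chi_{\mathcal I}$ equals one if all other skyrmions stay farther than $R$ from $\Gamma_{\mathcal I}\cup\Omega$, and zero otherwise.
- For any fixed compact set $\Gamma$, $u_n(\Gamma)$ is the probability that $n$ skyrmions stay inside $\Omega$ while all others stay farther than $R$ from $\Gamma\cup\Omega$.

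Both events can be read from the sum of the frames in the window, so no linking is involved. For every integrable observable $\Phi$ of $n$ unlabeled paths,

$$\langle\Phi\rangle_n=\frac{\Big\langle\sum_{|\mathcal I|=n}\chi_{\mathcal I}\,\Phi_{\mathcal I}/u_n(\Gamma_{\mathcal I})\Big\rangle_N}{\Big\langle\sum_{|\mathcal I|=n}\chi_{\mathcal I}/u_n(\Gamma_{\mathcal I})\Big\rangle_N}. \tag{4}$$

The left side refers to the same sample containing only $n$ skyrmions. The right side uses only the recording with $N$ skyrmions, and it requires no knowledge of $V$ beyond its range.

Equation (4) is a dynamical counterpart of Widom insertion [15] and of inverse weighting for Gibbs point processes [16]. The reference disc makes it exact at fixed $N$, because numerator and weight then involve the same $N-n$ surrounding skyrmions.

### Reconstructing the pinning landscape and the pair potential

Blur distorts a histogram of centers, but it leaves the mean occupation measure unchanged. Applying Eq. (4) with $n=1$ therefore gives the bare landscape,

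$$p(x)=\langle\nu_0(x)\rangle_1=e^{-U(x)}/Z_1. \tag{5}$$

The pair potential cannot be read from equal-time distances, which blurred frames do not provide. However, it also changes the mean density $p_2=\tfrac12\langle\nu_0\rangle_2$ of two skyrmions. With $q=p_2/p$ and its limit $q_\infty$ at infinity,

$$\mathcal F\big[e^{-V}-1\big]=\frac{\mathcal F[q/q_\infty-1]}{\mathcal F[p]}, \tag{6}$$

where $\mathcal F$ is the Fourier transform. The denominator is nonzero almost everywhere, so this fixes $V$ without iteration.

Equation (5) needs no fill level, since every passage through a high-energy region contributes its duration to the image. To quantify this gain, consider non-interacting skyrmions recorded for a time $t_m$, with number density at least $\rho_{\min}$ in a disc of radius $\ell$. Let $\delta$ be the relative error of the measured density averaged over a concentric bin of radius $a<\ell$, minus the same average over the whole disc. For any Hall angle,

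$$\langle\delta^2\rangle\le\frac{\tfrac14+\ln(\ell/a)}{\pi\rho_{\min}D\,t_m}. \tag{7}$$

We evaluate this bound with the parameters of Ref. [7]. Their fill level of 0.031 counts per hour and bin corresponds to $\rho_{\min}=2.6\times10^{-4}\ \mu\text{m}^{-2}$, and $D=21\ \mu\text{m}^2/\text{s}$. Their bin area gives $a=26$ nm, and their field of view gives $\ell=47\ \mu$m. A root-mean-square error of 10 % is then reached within 13 hours, compared with their estimate of 134 days for counting centers. Both figures include only thermal sampling noise.

### Obtaining the damping and the Hall angle from consecutive frames

With $U$ known, the generator of single-skyrmion motion is

$$L=D(S+GA),\qquad S=\nabla^2-\nabla U\cdot\nabla,\qquad A=(\hat z\times\nabla U)\cdot\nabla.$$

Only the numbers $D$ and $G$ remain unknown. Using the scalar product $(f,h)=\int fh\,p\,dx$, we define the frame correlation operators $C_1$ and $C_2$ by

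$$(f,C_jh)=\langle\bar f_0\,\bar h_j\rangle_1. \tag{8}$$

They are measurable through Eq. (4): the function $p\,C_jh$ is the mean of $\nu_0$ weighted by $\bar h_j$. For every smooth, compactly supported test function $g$, they satisfy

$$(C_2-C_1)^2\,g=\tau^2\,C_1^3\,L^2g. \tag{9}$$

This identity involves no expansion in $\tau$. Inserting $L$ gives

$$\frac{(C_2-C_1)^2g}{\tau^2}=D^2\,C_1^3S^2g+D^2G\;C_1^3(SA+AS)g+D^2G^2\,C_1^3A^2g. \tag{10}$$

In the Methods section, we construct for every landscape a $g$ for which the three functions on the right are linearly independent. Projecting onto them gives an invertible $3\times3$ linear system for $D^2$, $D^2G$ and $D^2G^2$. This yields $D$, the signed Hall angle and, through Eq. (1), the damping.

The result simplifies if $g$ is constant along the contours of $U$, so that $Ag=0$. With $f=Sg$,

$$D^2=\frac{\big(g,(C_2-C_1)^2g\big)}{\tau^2\,\big(f,C_1^3f\big)} \tag{11}$$

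for any Hall angle, provided the denominator is nonzero. For $G=0$, the case assumed in Ref. [7], Eq. (11) holds for every nonzero test function and the denominator is positive. The conversion between simulation and experimental time is then a single quotient.

Blurred frames can even contain information that sharp snapshots lack. In the trap $U=|x|^2/2s^2$, a skyrmion rotates by the angle $DG\tau/s^2$ per frame. Snapshots therefore have identical statistics for $G$ and $G+2\pi s^2/D\tau$ at fixed $D$, and they determine neither $G$ nor $\gamma$. This is the aliasing problem known from econometrics [12,17]. Equation (10) has no such ambiguity.

### Fast relaxation and prediction at other densities

When relaxation within a site is much faster than the camera, single frames suffice to find $D$. Take a nonzero $g$ with $GAg=0$, set $f=Sg$, and define

$$E=\int|\nabla g|^2p\,dx,\qquad \ell_g^2=\frac{\operatorname{Var}_p(g)}{E},\qquad D_1=\frac{2E}{\tau\langle\bar f_0^{\,2}\rangle_1}.$$

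Then

$$1-\frac{2\ell_g^2}{D\tau}\le\frac{D}{D_1}\le1. \tag{12}$$

For a test function with $\ell_g=0.2\ \mu$m and $D\tau=1.34\ \mu\text{m}^2$, this interval has a width of 6 %.

For $w$ independent single-skyrmion frames, the relative variance of the estimate of $\langle\bar f_0^{\,2}\rangle_1$ is at most $[3+o(1)]\max|\nabla g|^4/(wE^2)$ as $D\tau\to\infty$. The required number of frames thus stays bounded however small the damping becomes. This is the regime in which the center-based fit of Eq. (3) loses its sensitivity. Equation (12) is a finite-exposure relative of variational formulas for correlation times [18,19].

Finally, $U$, $V$, $\gamma$ and $G$ specify Eq. (1) for every $N$. Within the Thiele model, the three-frame statistics at one density therefore fix the dynamics at all densities and times, including the density dependence of diffusion. No measured diffusion coefficient enters the calibration, so the diffusion at the calibration density also becomes an independent test.

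## Discussion

We have shown that the complete Thiele model can be recovered exactly from motion-blurred, unlinked images. Compared with Ref. [7], explicit formulas replace both simulation fits, the landscape is determined everywhere, and the Hall angle is obtained instead of assumed. Compared with general methods [8–10], the inversion treats blur, interactions and non-reversible motion together, and it has no bias at finite frame time. It applies equally to other Brownian particles with constant mobility and finite-range forces.

These statements concern an idealized measurement, and we have not applied them to experimental or simulated data. They assume rigid skyrmions, a linear camera and no dead time. Camera noise preserves uniqueness, but the explicit formulas and error bounds refer to noise-free frames. Recovering structure below the optical resolution is ill-conditioned, and noise can hide brief visits by neighboring skyrmions.

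Equation (4) is exact at every density, but it is statistically efficient only when isolated skyrmions are common. Equation (6) relies on a density change that becomes small in large devices. Equations (7) and (12) control individual steps, and we have not derived a finite-sample error bound for the whole procedure.

Equation (3) suggests a direct experimental check. Existing videos can be averaged over pairs of frames and analyzed again. A material damping stays constant under this operation, whereas a camera-limited one approximately doubles. This distinction matters for device design, because the damping converts measured velocities into forces.

## Methods

### Information contained in a frame

Paths are continuous, so $\nu_j$ has compact support and its Fourier transform is real-analytic. The transform of $K$ is continuous and nonzero on some open set. There, $\mathcal F[\nu_j]=\mathcal F[I_j]/\mathcal F[K]$, and analyticity fixes $\nu_j$.

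Independent Gaussian noise multiplies the joint characteristic function of any finite set of linear image observables by a known, nonvanishing factor. The distribution of the noisy frames thus determines that of the noise-free frames.

### Center statistics of a hopping skyrmion

The number $r$ of hops in a frame is Poisson distributed with mean $\epsilon=k\tau$. For $r\ge1$, the hop times divide the frame into $r+1$ uniform spacings. The fraction $y$ of time spent at the second site is a sum of $i$ of these spacings, with $1\le i\le r$. It has the beta density

$$r\binom{r-1}{i-1}y^{i-1}(1-y)^{r-i}\le r,$$

which equals one for $r=1$. Averaging over $r$, the density $p_c$ of centers on $0<x<d$ satisfies

$$\epsilon e^{-\epsilon}/d\le p_c(x)\le\epsilon/d.$$

The remaining probability lies in the two narrow wells. Let $P_c$ be the cumulative distribution, which obeys $P_c(x)+P_c(d-x)=1$ by symmetry. The standard one-dimensional mean passage time is

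$$\frac1{D_{\rm app}}\int_0^d\frac{P_c(x)}{p_c(x)}\,dx=\frac1{2D_{\rm app}}\int_0^d\frac{dx}{p_c(x)}.$$

Setting this equal to $1/k$ and inserting the bounds on $p_c$ gives Eq. (3).

### Reweighting identity

Let $\mathbb P_N$ be the stationary path measure on the window, and fix a set $\mathcal I$ of $n$ skyrmions. Let $\mathcal E$ be the event that all other skyrmions stay farther than $R$ from $\Gamma_{\mathcal I}$.

We compare Eq. (1) with the system in which all forces between $\mathcal I$ and the rest are deleted, using the same initial positions and noise. If either solution lies in $\mathcal E$, the deleted forces vanish along it, so it also solves the other equation. The forces are Lipschitz continuous, so the two solutions coincide. On $\mathcal E$, the initial energy also splits as $H_N=H_n+H_{N-n}$. Hence

$$\mathbb P_N=\frac{Z_nZ_{N-n}}{Z_N}\;\mathbb P_n\otimes\mathbb P_{N-n}\qquad\text{on }\mathcal E. \tag{13}$$

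Let $v(\Gamma)$ be the $\mathbb P_{N-n}$-probability that all paths stay farther than $R$ from $\Gamma\cup\Omega$, with $v=1$ if $N=n$. Let $\beta$ be the $\mathbb P_n$-probability that all paths stay in $\Omega$. Both are positive, because the stationary density is positive and a nondegenerate diffusion stays near its starting point with positive probability.

Set $c=\binom Nn Z_nZ_{N-n}/Z_N$. The event $\chi_{\mathcal I}=1$ is contained in $\mathcal E$, so Eq. (13) gives, for any $\Psi\ge0$,

$$\Big\langle\sum_{\mathcal I}\chi_{\mathcal I}\Psi_{\mathcal I}\Big\rangle_N=c\,\langle\Psi\,v(\Gamma)\rangle_n,$$

where $\Gamma$ on the right is the set visited by the $n$ paths. The event defining $u_n(\Gamma)$ is a disjoint union over the choice of skyrmions in $\Omega$, and Eq. (13) applies to each part. Thus

$$u_n(\Gamma)=c\,\beta\,v(\Gamma).$$

Choosing $\Psi=\Phi/u_n$, separately for the positive and negative parts of $\Phi$, shows that the numerator of Eq. (4) equals $\langle\Phi\rangle_n/\beta$. The denominator equals $1/\beta$, which proves Eq. (4).

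It remains to check that the events are observable. Let $\nu$ be the average of the $\nu_j$ over the window. Its support is the union of all paths, each of which is connected and carries unit mass. Sets with $\chi_{\mathcal I}=1$ therefore correspond exactly to parts of the support of mass $n$ for which the remaining support lies farther than $R$ from both that part and $\Omega$. Restricting each $\nu_j$ to such a part gives the frames of these $n$ skyrmions alone.

Likewise, the event defining $u_n(\Gamma)$ occurs exactly when $\nu(\Omega)=n$ and all support within distance $R$ of $\Gamma\cup\Omega$ lies in $\Omega$. By ergodicity, the required probabilities and averages are long-time limits of a single recording.

### Potentials

Equation (5) follows from stationarity. For two skyrmions, let $m=e^{-V}-1$. Integrating the Boltzmann weight over one position gives

$$p_2=\frac{Z_1^2}{Z_2}\,p\,(1+m*p).$$

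Since $m$ is bounded with compact support and $p$ vanishes at infinity, $q_\infty=Z_1^2/Z_2$. Thus $q/q_\infty-1=m*p$, which is Eq. (6). The density $p$ decays exponentially, so $\mathcal F[p]$ is real-analytic. It is nonzero at the origin and hence almost everywhere.

### Frame correlation identity

Let $P_t=e^{tL}$ be the single-skyrmion transition semigroup on $L^2(p)$. Integration by parts shows that $S$ is symmetric and $A$ is antisymmetric. The time-reversed process obeys Eq. (1) with $G$ replaced by $-G$ [20], and its generator is $L^*=D(S-GA)$. Define

$$P=P_\tau,\qquad M=\frac1\tau\int_0^\tau P_t\,dt.$$

For $j\ge1$, the Markov property gives

$$\langle\bar f_0\bar h_j\rangle_1=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau\big(f,P_{(\tau-s)+(j-1)\tau+t}\,h\big)\,ds\,dt=(f,M^2P^{j-1}h).$$

Hence $C_1=M^2$ and $C_2=M^2P$. On the domain of $L$, these operators commute with $L$, and integrating $\partial_tP_t=P_tL$ gives $P-1=\tau ML$. Therefore

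$$C_2-C_1=\tau M^3L.$$

Test functions lie in the domain of $L^2$. Applying this relation twice and using $M^6=C_1^3$ proves Eqs. (9) and (10).

Next, $M$ is injective. If $Mh=0$, then $(P-1)h=\tau LMh=0$. This implies $\langle[h(x_\tau)-h(x_0)]^2\rangle_1=2(h,h-Ph)=0$. The transition density is strictly positive, so $h$ is constant, and then $h=Mh=0$. Consequently $C_1^3=M^6$ preserves linear independence.

It thus suffices to make $S^2g$, $(SA+AS)g$ and $A^2g$ independent. These operators have orders 4, 3 and 2. Choose distinct points $y_4,y_3,y_2$ at which $b=\hat z\times\nabla U$ is nonzero. Let $g$ equal $[b(y_r)\cdot(x-y_r)]^r$ near $y_r$, with smooth cutoffs. At $y_r$, operators of order below $r$ give zero, while

$$S^2g(y_4)=24|b(y_4)|^4,\quad (SA+AS)g(y_3)=12|b(y_3)|^4,\quad A^2g(y_2)=2|b(y_2)|^4.$$

The matrix of values is triangular with nonzero diagonal. The three functions are therefore independent, which completes the proof of the main result.

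If $GAg=0$, then $Lg=L^*g=Df$. Taking the scalar product of Eq. (9) with $g$ gives $\tau^2(L^*g,C_1^3Lg)=\tau^2D^2(f,C_1^3f)$ on the right, which proves Eq. (11). For $G=0$, $M$ is self-adjoint and $(f,C_1^3f)=\|M^3f\|^2$. This is positive, because $(g,f)=-E<0$ implies $f\neq0$.

### Single-frame bounds

Let $GAg=0$ and $\kappa(t)=(g,P_tg)$. Then $\kappa'(0)=-DE$ and $\kappa''(t)=D^2(f,P_tf)$, so

$$D^2\tau^2\langle\bar f_0^{\,2}\rangle_1=2\int_0^\tau(\tau-t)\,\kappa''(t)\,dt=2D\tau E-\big\langle[g(x_\tau)-g(x_0)]^2\big\rangle_1. \tag{14}$$

The last average lies between zero and $4\operatorname{Var}_p(g)$. Dividing by $2D\tau E$ gives Eq. (12).

By Itô's formula, $D\tau\bar f_0=g(x_\tau)-g(x_0)-Y_\tau$, where $Y$ is a martingale whose quadratic variation grows at a rate of at most $\sigma^2=2D\max|\nabla g|^2$. Thus

$$\langle Y_\tau^4\rangle\le6\sigma^2\int_0^\tau\langle Y_t^2\rangle\,dt\le3\sigma^4\tau^2.$$

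Since $g$ is bounded, Eq. (14) and the triangle inequality give $\langle\bar f_0^{\,4}\rangle/\langle\bar f_0^{\,2}\rangle^2\le[3+o(1)]\max|\nabla g|^4/E^2$. Dividing by $w$ gives the stated variance bound.

### Sampling error of the landscape

We use the forward–backward martingale argument of Lyons and Zheng [21]. Adding Itô's formula for a path and for its time reversal gives

$$2D\int_0^{t_m}Sg(x_t)\,dt=-Y-\hat Y,$$

where each martingale term has variance $2Dt_m\|\nabla g\|^2$ and norms refer to $L^2(p)$. Therefore

$$\Big\langle\Big(\frac1{t_m}\int_0^{t_m}Sg\,dt\Big)^2\Big\rangle_1\le\frac{2\|\nabla g\|^2}{Dt_m}. \tag{15}$$

This extends to the whole domain of $S$, because $S$ is essentially self-adjoint on test functions [22].

Let $k_a$ and $k_\ell$ be the uniform probability densities on the two discs, and set $h=(k_a-k_\ell)/p$. For one skyrmion, $\delta$ is the time average of $h$ and has mean zero. We have $k_a-k_\ell=\nabla\cdot J$ for the radial field

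$$J(r)=\frac{\min(r^2/a^2,1)-r^2/\ell^2}{2\pi r}\quad(r\le\ell),$$

which vanishes outside the larger disc. Using $Np\ge\rho_{\min}$,

$$\mathcal R=\int\frac{|J|^2}{p}\,dx\le\frac{N}{2\pi\rho_{\min}}\Big(\frac14+\ln\frac\ell a\Big).$$

For $\eta>0$, let $g_\eta=(\eta-S)^{-1}h$. Integration by parts and the Cauchy–Schwarz inequality give

$$\eta\|g_\eta\|^2+\|\nabla g_\eta\|^2=(h,g_\eta)\le\sqrt{\mathcal R}\,\|\nabla g_\eta\|.$$

Both terms on the left are thus at most $\mathcal R$. It follows that $-Sg_\eta=h-\eta g_\eta$ converges to $h$ as $\eta\to0$. Equation (15) then gives $\langle\delta^2\rangle_1\le2\mathcal R/(Dt_m)$. Averaging over $N$ independent skyrmions divides this by $N$ and proves Eq. (7).
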